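\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poe}{\operatorname{PoE}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Price of Explainability for $k$-Medians:\\ Below the Harmonic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is explainable if a tree of axis-aligned threshold cuts describes it. The price of explainability is the largest factor by which this requirement can raise the optimal cost. For $k$-medians, Gupta, Pittu, Svensson and Yuan proved that the price is at most $1+H_{k-1}=\ln k+O(1)$, and that this is the exact ratio of the Random Thresholds algorithm.

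We beat this bound by an unbounded additive term: the price is at most $\ln k-\ln\ln k+O(1)$. Our algorithm sees only the reference centers, and its guarantee holds for every point individually. A hitting set construction gives a lower bound of $\ln k-(2+o(1))\ln\ln k$, so the price of explainability for $k$-medians is $\ln k-\Theta(\ln\ln k)$.
\end{abstract}

\section{Introduction}

An optimal $k$-medians clustering assigns each point to its nearest center in the $\ell_1$ norm, and this decision may depend on all coordinates at once. Dasgupta, Frost, Moshkovitz and Rashtchian~\cite{DFMR20} proposed to use instead a decision tree with $k$ leaves, whose internal nodes each compare one coordinate with a threshold. Such clusterings are called \emph{explainable}. The \emph{price of explainability} $\poe(k)$ is the supremum, over all data sets in all dimensions, of the cost of the best explainable clustering divided by the cost of the best clustering.

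Dasgupta et al.\ placed $\poe(k)$ between $\Omega(\ln k)$ and $O(k)$. Later work~\cite{GJPS21,MS21,EMN21} turned to the \emph{Random Thresholds} algorithm, which applies uniformly random cuts until the centers of a reference clustering are separated. Gupta, Pittu, Svensson and Yuan~\cite{GPSY23} proved that its worst-case ratio is exactly $1+H_{k-1}$, where $H_{k-1}$ is the harmonic number. They also showed that $\poe(k)\ge(1-o(1))\ln k$. To our knowledge, $1+H_{k-1}$ has remained the best upper bound.

Their analysis cannot be improved, so the question left is whether the algorithm can. Our main result is that it can.

\begin{theorem}[Upper bound for $k$-medians]\label{thm:upper}
There is an absolute constant $C$ with the following property. For every set $U\subseteq\RR^d$ of $k\ge3$ centers there is a random threshold tree $\cT$, with one center in each leaf, such that for every $x\in\RR^d$ the center $\pi_\cT(x)$ in the leaf of $x$ satisfies
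\[
\EE\,\|x-\pi_\cT(x)\|_1\le(\ln k-\ln\ln k+C)\cdot\min_{c\in U}\|x-c\|_1 .
\]
In particular, $\poe(k)\le\ln k-\ln\ln k+C$.
\end{theorem}

The saving has the right order. A lower bound of the form $\ln k-O(\ln\ln k)$ is stated in the Hitting Set Lemma of~\cite{GPSY23}. Their construction, with different parameters, gives the following explicit version.

\begin{theorem}[Lower bound for $k$-medians]\label{thm:lower}
$\poe(k)\ge\ln k-2\ln\ln k-\ln\ln\ln k-O(1)$.
\end{theorem}

Together the two theorems determine the order of the second term:
\[
\poe(k)=\ln k-\Theta(\ln\ln k).
\]
We do not determine the coefficient of $\ln\ln k$, which lies between $1$ and $2$. This gap is already present for set cover. Indeed, $\poe(k)$ is at least the integrality gap of set cover with $k-1$ elements (see \S\ref{sec:lower}). The best upper bound we know for that gap is Slav\'{\i}k's $\ln k-\ln\ln k+O(1)$~\cite{Sla97}, which Theorem~\ref{thm:upper} matches. We have not tried to optimize $C$ or the running time.

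\subsection{Outline and Technical Overview}

\paragraph{Where the logarithm comes from.}
Let cuts arrive as a Poisson process, and fix a point $x$ with nearest center $c$. A cut $\omega_0$ between $x$ and $c$ sends $x$ to one of the centers on its own side, say the set $T$. Under Random Thresholds, the center $P\in T$ that receives $x$ does not depend on when $\omega_0$ arrives, provided it arrives before the time $\tau_P$ at which $P$ is separated from $c$. So $\omega_0$ costs at most $\EE[\|P-c\|_1\tau_P]$ per unit of length. Each $\|p-c\|_1\tau_p$ is a standard exponential variable, so this is at most $\ln|T|+1$.

\paragraph{Slowing down expensive cuts.}
Only cuts with $|T|>k/\ln k$ are therefore a problem. If $|T|=e^jk/\ln k$, we lower the rate of the cut by $\varphi=\Theta(j/\ln k)$, which saves the excess $j$. One might fear that the saving is lost because centers now stay together longer. However, if $\varphi^2$ has bounded integral over cuts and time, the new process has a likelihood ratio of bounded second moment. All the maxima above then grow by only $O(1)$.

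\paragraph{Which side of a cut should be counted?}
The set $T$ depends on $c$, and we cannot slow every cut that is expensive for some $c$. We use an approximately stable committee~\cite{JMW20} to give each center one \emph{anchor}, and slow a cut according to the number of centers it separates from their anchors. When $\omega_0$ is expensive, the anchors of the relevant centers turn out to be close to $c$. The cut $\omega_0$ may still pass between $c$ and these anchors. For this case each node of the tree slows a small additional set of cuts, chosen from its own history.

\paragraph{Handling the dependence on the node.}
Once the rates depend on the node, the destination of $x$ does depend on when $\omega_0$ arrives. We bound the resulting error by a standard deviation. We then prove that if $\omega_0$ costs nearly $\ln k$, both $\tau_P$ and $\|P-c\|_1$ are concentrated. So the error is negligible in the only case where we have no slack.

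\paragraph{Outline.}
The algorithm is in \S\ref{sec:clocks} and the lower bound in \S\ref{sec:lower}. We prove Theorem~\ref{thm:upper} in \S\ref{sec:analysis}. Two short auxiliary proofs are in Appendix~\ref{app}.

\subsection{Further Related Work}

Makarychev and Shan~\cite{MS23} proved a bound of $2\ln k+2$ for Random Thresholds at the same time as~\cite{GPSY23}. Both papers use exponential clocks and the monotonicity of an elimination process, and we take these two ideas from them. Controlling the products $\|p-c\|_1\tau_p$ by a union bound is close to the ``surprise sets'' of~\cite{MS23}.

For $k$-means and higher powers of $\ell_p$ norms, see~\cite{GJPS21,EMN21,GPSY23,Kul26}. Bounds that depend on the dimension appear in~\cite{LM21,EMN21,CH22}.

\subsection{Preliminaries and Notation}

We write $\|\cdot\|$ for the $\ell_1$ norm of a vector. For a random variable $X$, we write $\|X\|_2=(\EE X^2)^{1/2}$ and $\sd(X)$ for its standard deviation. Throughout,
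\[
K:=\ln k,\qquad L:=\ln\ln k,
\]
$k$ is larger than a suitable absolute constant, and all implied constants are absolute. (Bounded $k$ is covered by the remark after Lemma~\ref{lem:charge}.)

\emph{Cuts and trees.} The cut $\omega=(i,\theta)$ has the two sides $\{y:y_i\le\theta\}$ and $\{y:y_i>\theta\}$. A threshold tree is a binary tree with a cut at each internal node. Its leaves partition $\RR^d$, and the cost of a cluster $X$ is $\min_{\mu\in\RR^d}\sum_{x\in X}\|x-\mu\|$. Let $\Omega=[d]\times[-B,B]$ with Lebesgue measure $|\cdot|$, where $[-B,B]^d$ contains all points under discussion. The law of our tree will not depend on $B$. Let $S(y,z)$ be the set of cuts separating $y$ from $z$, so that $|S(y,z)|=\|y-z\|$.

\emph{Streams.} A \emph{stream} is a locally finite random set of \emph{arrivals} $(\omega,s)\in\Omega\times(0,\infty)$ with distinct times $s$. Our streams have an \emph{intensity} $g(\omega,s)\in[1/2,1]$ that is predictable, that is, determined by the arrivals before time $s$. Such a stream $\Pi$ is obtained from a Poisson process of intensity $1$ by keeping an arrival when an independent uniform mark is at most $g$. Hence
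\begin{equation}\label{eq:sandwich}
\Pi^-\subseteq\Pi\subseteq\Pi^+
\end{equation}
for Poisson processes $\Pi^-$ and $\Pi^+$ of intensities $1/2$ and $1$. The \emph{compensation formula} says that $\EE\sum_{(\omega,s)\in\Pi}F(\omega,s)=\EE\iint Fg$ for every predictable $F\ge0$; see~\cite[Ch.~VIII]{Bre81}.

If $\Pi$ is a Poisson process with deterministic intensity $\lambda$, we also have the \emph{Mecke equation} and the \emph{Poincar\'e inequality}~\cite[Theorems 4.1 and 18.7]{LP17}:
\begin{align}
\EE\sum_{z\in\Pi}F(z,\Pi)&=\int\EE\,F(z,\Pi+z)\,\lambda(z)\,dz &&(F\ge0),\label{eq:mecke}\\
\Var F(\Pi)&\le\int\EE\big[(F(\Pi+z)-F(\Pi))^2\big]\lambda(z)\,dz &&(\EE F^2<\infty).\label{eq:poincare}
\end{align}
Here $\Pi+z$ is $\Pi$ with the arrival $z$ added.

\section{Explainable $k$-medians via Slowed Clocks}\label{sec:clocks}

\subsection{Clock Algorithms and the Cost of a Cut}

A \emph{clock algorithm} grows a tree in continuous time, starting from a root that holds all of $U$. Each current leaf receives its own arrivals, using fresh randomness. If an arriving cut splits the set $V$ of centers of the leaf, the leaf gets two children. Otherwise the arrival is only recorded. The \emph{history} of a leaf consists of all arrivals received so far by it and its ancestors; none of them splits $V$. The intensity at a leaf lies in $[1/2,1]$ and may depend on the time, on $V$ and on the history. Almost surely the tree ends with one center per leaf. Leaves with one center continue to receive arrivals, which have no effect. Constant intensity gives Random Thresholds.

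Fix a point $x$ and a nearest center $c$. Put $r:=\|x-c\|$ and $D_p:=\|p-c\|$ for $p\in U$. We may assume $r>0$. For a stream, let $\tau_p$ be the time of its first arrival in $S(c,p)$.

\begin{defn}[Winner, following~\cite{GPSY23,MS23}]
Given a stream and a nonempty $T\subseteq U$, start with $W=T$. At each arrival, if some center of $W$ is on the side of $x$, remove from $W$ the centers on the other side. The last center left is the \emph{winner} of $T$.
\end{defn}

Record for each center the $0/1$ sequence that says which arrivals separate it from $x$. At any time, $W$ consists of the centers whose sequence so far is lexicographically smallest. This gives the following facts.

\begin{obs}\label{obs:winner}
Let $P$ be the winner of $T$. For each other $p\in T$, the first arrival in $S(P,p)$ has $x$ on the side of $P$. The center $P$ wins every subset of $T$ that contains it. No arrival so far separates two centers of the current set $W$.
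\end{obs}

Let $\omega_0\in S(x,c)$, and let $T$ be the set of centers on the same side of $\omega_0$ as $x$. Cuts with $T=\emptyset$ are never used, and we ignore them. For each $s>0$ define a stream $\Pi_s$ as follows. Before time $s$ it consists of the arrivals along the path of $c$. Let $V$ be the set of centers in the node of $c$ at time $s$. If $V\cap T=\emptyset$, keep following $c$. Otherwise, force $\omega_0$ to arrive at this node at time $s$, move to the child $V\cap T$, and from then on always follow the child on the side of $x$. The forced arrival is part of the node's history, but we do not include it in $\Pi_s$.

Write $\EE_s$ for expectation over $\Pi_s$. As functions of a stream, let
\[
P:=\text{the winner of }T,\qquad Y_s:=D_P\,\one[\tau_P>s],
\]
and let $g(\omega_0,s)$ be the intensity of $\omega_0$ at the node of $c$ at time $s$.

\begin{lemma}[Cost of a Cut]\label{lem:charge}
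Every clock algorithm satisfies
\[
\EE\|x-\pi_\cT(x)\|\le2r+\int_{S(x,c)}I(\omega_0)\,d\omega_0,
\quad\text{where}\quad
I(\omega_0):=\int_0^\infty\EE_s\big[g(\omega_0,s)\,Y_s\,\one[D_P>r]\big]\,ds .
\]
\end{lemma}

\begin{proof}
Let $\hat p=\pi_\cT(x)$. Then $\|x-\hat p\|\le2r+D_{\hat p}\one[D_{\hat p}>r]$. If $\hat p\ne c$, exactly one arrival $(\omega_0,s)$ on the path of $c$ sends $x$ and $c$ to different children. An arrival does this precisely when $\omega_0\in S(x,c)$, the point $x$ is still in the node $V$ of $c$, and $V\cap T\neq\emptyset$.

In that case, induction over the earlier arrivals shows that $V\cap T$ is the current set $W$ for $T$. Afterwards the node of $x$ evolves exactly as $W$ does. So $\hat p=P$, and $\tau_P>s$ because $P\in V$. Apply the compensation formula to the conditional expected cost at this arrival, and then drop the requirement that $x$ is still with $c$.
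\end{proof}

For intensity $1$, all the streams $\Pi_s$ have the same law, and so
\[
I(\omega_0)\le\EE\int_0^\infty Y_s\,ds=\EE[D_P\tau_P]\le\EE\max_{p\in T}D_p\tau_p\le\ln|T|+1 .
\]
This gives the ratio $\ln k+3$, which proves Theorem~\ref{thm:upper} for bounded $k$. For large $k$ we need intensities with $I(\omega_0)\le K-L+O(1)$ for every $\omega_0$. The next lemma, proved in Appendix~\ref{app}, says how much slowing we can afford.

\begin{lemma}[Change of Measure]\label{lem:change}
Let $\Pr$ be the law of a Poisson stream of intensity $\lambda\le1$, and $\Pr'$ the law of a stream of intensity $\lambda(1-\psi)$. Suppose that $\psi\in[0,1)$ is predictable, vanishes after some fixed time, and always satisfies $\iint\psi^2\le\kappa$. Then for every event $A$ and every square-integrable $F$,
\[
{\Pr}'[A]\le e^{\kappa/2}\Pr[A]^{1/2},\qquad|\EE'F-\EE F|\le\sqrt{e^\kappa-1}\cdot\sd(F),
\]
where $\sd$ is taken under $\Pr$.
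\end{lemma}

\subsection{The Algorithm}

\paragraph{The committee.}
Jiang, Munagala and Wang~\cite[Theorem 1]{JMW20} proved the following, which we state for candidates of unit weight. Suppose each of $k$ voters has a weak order on sets of candidates, in which a set is never worse than its subsets. Then for every integer $m\ge1$ there is a set $N$ of at most $m$ candidates such that each single candidate is strictly preferred to $N$ by fewer than $32k/m$ voters.

Let $U$ be both the voters and the candidates, and let $p$ rank sets by their distance from $p$. Taking $m=\lceil32K\rceil$ gives a nonempty $N\subseteq U$ with $|N|\le33K$. Let $n(p)$ be a member of $N$ nearest to $p$, and $R(p):=\|p-n(p)\|$. Then
\begin{equation}\label{eq:committee}
\#\{p\in U:\|p-c'\|<R(p)\}\le k/K\qquad\text{for every }c'\in U.
\end{equation}

\paragraph{The anchors.}
We replace the members of $N$ by smoothed versions, so that nearby members agree on most cuts. The proof, in Appendix~\ref{app}, uses exponential weights as in the exponential mechanism~\cite{MT07}.

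\begin{lemma}[Smoothing]\label{lem:smooth}
For every $\rho>0$ there is a map $m_\rho$ from $N$ to its bounding box such that, for every $n\in N$, the set
\[
Z_\rho(n):=\bigcup_{n'\in N:\ \|n-n'\|\le\rho}S(n,m_\rho(n'))
\]
has measure at most $30\rho L$.
\end{lemma}

For $p\in U\setminus N$, let $\rho(p)$ be the integer power of two in $[L^3R(p)/K,\,2L^3R(p)/K)$. The \emph{anchor} of $p$ is $\alpha(p):=m_{\rho(p)}(n(p))$. Lemma~\ref{lem:smooth} gives $\|p-\alpha(p)\|\le R(p)+30\rho(p)L\le2R(p)$.

\paragraph{Global slowing.}
Define
\begin{gather*}
q(\omega,s):=\frac1k\,\#\{p\in U\setminus N:\ \omega\in S(p,\alpha(p)),\ s\le K/R(p)\},\\
\varphi:=\frac4K\ln(1+Kq),\qquad\lambda:=1-\varphi .
\end{gather*}
Each center contributes at most $2K/k$ to $\iint q$. Since $\ln^2(1+y)\le y$ for $y\ge0$,
\begin{equation}\label{eq:energy}
\iint\varphi^2\le\frac{16}{K}\iint q\le32 .
\end{equation}

\paragraph{Local slowing.}
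Consider a node with center set $V$ at time $s$. Let $n^*$ be the member of $N$ that is separated from $V$ by the fewest arrivals of the node's history during $(s/2,s)$. Let $h$ be the center of $V$ nearest to $n^*$. Ties are broken by a fixed order. If $\|h-n^*\|>L^3/s$, put $Z:=\emptyset$. Otherwise put
\[
Z:=S(h,n^*)\ \cup\bigcup_{j\in\mathbb Z:\ 2^j\le4L^3/s}Z_{2^j}(n^*).
\]
In both cases, Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:Z}
|Z|\le250L^4/s .
\end{equation}

\begin{quote}
The \emph{Slowed Clocks} algorithm is the clock algorithm in which each node has intensity
\[
\lambda(\omega,s)\,\big(1-\zeta\,\one[\omega\in Z]\big),\qquad\text{where }\zeta:=L^5/K.
\]
\end{quote}
Since $q\le1$, this intensity lies in $[1/2,1]$. The algorithm depends on $U$ only.

\section{Lower Bounds on the Price of Explainability}\label{sec:lower}

We use the reduction from hitting set of~\cite{GPSY23}.

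\begin{lemma}[\cite{GPSY23}]\label{lem:reduction}
Suppose that every hitting set for some $k-1$ distinct $m$-element subsets of $[d]$ has at least $h$ elements, where $d\ge2$. Then $\poe(k)\ge h(m-1)/d$.
\end{lemma}

\begin{proof}
Call the origin and the indicator vectors of the sets \emph{heavy}. The data set has $d^2$ copies of each heavy point and one copy of each unit vector $e_j$. Using the heavy points as centers costs at most $d$.

Consider a threshold tree with at most $k$ leaves. If two heavy points share a leaf, the cost is at least $d^2\ge h(m-1)$. Otherwise each leaf has one heavy point, which is the median of its cluster. Let $H$ be the set of coordinates $j$ for which a cut $(j,\theta)$ with $0\le\theta<1$ lies on the path of the origin. This path separates the origin from all other heavy points, so $H$ is a hitting set. For $j\in H$, the point $e_j$ is outside the leaf of the origin and pays at least $m-1$.
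\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w=\lceil K\rceil$, $d=w^3$ and $m=w^2$.\footnote{The density $m/d$ matters. A polynomially small density, as in the appendix of the April 2023 version of~\cite{GPSY23}, loses a constant factor, because each element then lies in only $k^{1-\Omega(1)}$ sets.} Put
\[
z:=\ln(k-1)-\ln(4w^2\ln w),\qquad h:=\lfloor(w-2)z\rfloor\le w^2 .
\]
A uniformly random $m$-subset of $[d]$ avoids a fixed $h$-set with probability at least
\[
\Big(1-\frac m{d-h}\Big)^h\ge\Big(1-\frac1{w-1}\Big)^h\ge e^{-h/(w-2)}\ge e^{-z}.
\]
Choose $k-1$ such subsets independently. The probability that some $h$-set hits them all is at most
\[
d^h\exp\big(-(k-1)e^{-z}\big)\le\exp(3w^2\ln w-4w^2\ln w)<1 .
\]
Fix a family that no $h$-set hits, and replace any repeated sets by new ones. Lemma~\ref{lem:reduction} gives $\poe(k)\ge h(w^2-1)/w^3\ge z-O(1)=K-2L-\ln L-O(1)$.
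\end{proof}

The same lemma gives the relation to set cover mentioned in the introduction. Take $k-1$ sets with hitting number $h$ and a rational optimal fractional hitting set $y$ of value $h^*>1$. For a large $m$ that clears denominators, replace element $j$ by $my_j$ copies, so that $d=mh^*$. Shrink each set to size $m$ and replace repeated sets by new ones. The hitting number does not decrease, and letting $m\to\infty$ gives $\poe(k)\ge h/h^*$.

\section{Upper Bounds for the Slowed Clocks Algorithm}\label{sec:analysis}

Since $|S(x,c)|=r$, Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:charge} and the next statement.

\begin{theorem}[Main Estimate]\label{thm:cut}
For Slowed Clocks, $I(\omega_0)\le K-L+O(1)$ for every $\omega_0\in S(x,c)$.
\end{theorem}

Fix $\omega_0$ and its set $T$. Let $M_s$ be the indicator that $\omega_0$ belongs to the set $Z$ of the node of $c$ at time $s$. This is a function of the stream before time $s$, and
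\[
g(\omega_0,s)=\lambda(\omega_0,s)(1-\zeta M_s).
\]

\subsection{Reducing to a Single Poisson Stream}

Let $p_0$ be a center of $T$ nearest to $c$, and put
\[
\Delta:=\max(r,D_{p_0}),\qquad a:=K^{-8}/\Delta,\qquad b:=4K/\Delta .
\]
Call the history of the path of $c$ up to time $a$ \emph{clean} if it has no arrival in $S(x,c)\cup S(c,p_0)$. The \emph{reference stream} of a clean history continues it after time $a$ by a Poisson process of intensity $\lambda$. From now on, $\EE$, $\Pr$ and $\sd$ without subscripts refer to the reference stream. Define
\[
J:=\int_a^\infty\lambda(\omega_0,s)\,\EE[(1-\zeta M_s)Y_s]\,ds,\qquad
\Psi:=\int_{2a}^b\sd(Y_s)\,ds .
\]

\begin{lemma}[Reference Stream]\label{lem:reference}
We have $\Psi=O(KL)$ for every clean history, and
\[
I(\omega_0)\le o(1)+\sup\big(J+O(L^8/K)\,\Psi\big),
\]
where the supremum is over clean histories.
\end{lemma}

\begin{proof}
\emph{Early and late times.} Place $\Pi_s$ between $\Pi^-$ and $\Pi^+$ as in~\eqref{eq:sandwich}. Let $G$ be the maximum, over pairs of distinct centers $p,p'$, of $\|p-p'\|$ times the first time at which $\Pi^-$ separates them. A union bound shows that $G>4K+2y$ has probability at most $e^{-y}$, so $\|G\|_2=O(K)$.

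Let $\xi$ be the time of the first arrival of $\Pi^+$ in $S(x,c)\cup S(c,p_0)$. It is exponential with rate at most $2\Delta$. Before time $\xi$, every arrival has $x$, $c$ and $p_0$ on one side, so it removes from $W$ all centers that it separates from $c$. Hence $\tau_P\ge\xi$. Also $D_P\tau_P\le G$, and therefore
\[
Y_s\le\frac G{\max(s,\xi)},\qquad
\EE_sY_s\le s^{-3/4}\|G\|_2\,\|\xi^{-1/4}\|_2=O(K)\,s^{-3/4}\Delta^{1/4}.
\]
So the times $s\le2a$ contribute $O(1/K)$ to $I(\omega_0)$. If $D_P>r$ then $D_P\ge\Delta$, so the times $s\ge b$ contribute at most
\[
\sum_{p:\,D_p\ge\Delta}\int_b^\infty D_pe^{-sD_p/2}\,ds\le2ke^{-2K}=o(1).
\]
For $s\in[2a,b]$ we drop the factor $\one[D_P>r]$. The history up to time $a$ has the same law for all these $s$, and it fails to be clean with probability at most $2K^{-8}$. By $Y_s\le G/s$ and Cauchy--Schwarz, such histories contribute $O(K^{-3})\ln(b/a)=o(1)$.

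\emph{The distant future.} Let $b':=K^3/\Delta$. Replace the part of $\Pi_s$ after time $b'$ by an independent Poisson process of intensity $\lambda$. The old and the new winner both belong to $W$ at time $b'$, so no arrival before $b'$ separates them. They are therefore at distance at most $G/b'$, and they have the same value of $\one[\tau_P>s]$. So $Y_s$ changes by at most $G/b'$, and the integral over $[2a,b]$ changes by $O(Kb/b')=o(1)$.

\emph{The remaining times.} Condition on a clean history. The modified stream has intensity $\lambda(1-\psi)$ after time $a$, where $\psi=\zeta\one_Z$ up to time $b'$ and $\psi=0$ afterwards. Here $Z$ is the set of the node that $\Pi_s$ is following. For fixed $s$, it is determined by the past of the stream. By~\eqref{eq:Z},
\[
\iint\psi^2\le250\,\zeta^2L^4\ln(b'/a)=O(L^{15}/K^2).
\]
By Lemma~\ref{lem:change}, the conditional expectation of $(1-\zeta M_s)Y_s$ under this stream is at most
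\[
\EE[(1-\zeta M_s)Y_s]+O(L^8/K)\big(\sd(Y_s)+\zeta\|Y_s\|_2\big).
\]
In the reference stream, $Y_s\le\max_{p\in T}D_p(\tau_p-a)/(s-a)$, and a union bound gives $\|Y_s\|_2=O(K/s)$ for $s\ge2a$. Thus $\int_{2a}^b\|Y_s\|_2\,ds=O(KL)$. This bounds $\Psi$ and shows that the term $\zeta\|Y_s\|_2$ contributes $o(1)$. Multiply by $\lambda(\omega_0,s)$, integrate, and extend the range of the main term to $(a,\infty)$.
\end{proof}

Fix a clean history for the rest of the section. At time $a$, the set $W$ consists of the centers of $T$ not yet separated from $c$, and it contains $p_0$. We replace $T$ by this set, which does not change the winner. We also \emph{measure time from $a$}: the letter $u$ denotes $s-a$, and $\tau_p$, $Y_u$, $M_u$, $q$, $\varphi$ and $\lambda$ are shifted accordingly. Put $\Lambda_p:=D_p\tau_p$. Since $\int_0^\infty Y_u\,du=\Lambda_P$,
\begin{equation}\label{eq:J}
J=\EE\Lambda_P-\int_0^\infty\varphi(\omega_0,u)\,\EE Y_u\,du-\zeta\int_0^\infty\lambda(\omega_0,u)\,\EE[M_uY_u]\,du .
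\end{equation}

Let $\Pr_1$ be the law of the Poisson stream of intensity $1$. By~\eqref{eq:energy} and Lemma~\ref{lem:change},
\begin{equation}\label{eq:transfer}
\Pr[\,\cdot\,]\le e^{16}\,{\Pr}_1[\,\cdot\,]^{1/2}.
\end{equation}
Under $\Pr_1$, each $\Lambda_p$ is a standard exponential variable. So if $T'\subseteq T$ has at most $e^z$ elements, then $\Pr[\max_{p\in T'}\Lambda_p>z+y]\le e^{16-y/2}$, and hence
\begin{equation}\label{eq:max}
\big\|\big(\max_{p\in T'}\Lambda_p-z\big)^+\big\|_2=O(1).\qquad\text{In particular, }\|(\Lambda_P-K)^+\|_2=O(1).
\end{equation}

If $\EE\Lambda_P\le K-\sqrt K$, then $J+O(L^8/K)\Psi\le K-\sqrt K+O(L^9)\le K-L$, as required. So we assume from now on that
\begin{equation}\label{eq:critical}
\EE\Lambda_P>K-\sqrt K .
\end{equation}

\subsection{Expensive Cuts Have a Single Scale}

Let $\sigma:=\max_{p\in T}\tau_p$ be the time at which the last center of $T$ is separated from $c$. Put $\eps:=K^{-1/4}$ and $\eta:=K^{-1/32}$. The winner need not be the last center to be separated from $c$, because other cuts of $S(x,c)$ can interfere. We first control these cuts.

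\begin{lemma}\label{lem:uniform}
Let $f$ be the time of the first arrival in $S(x,c)\cap S(c,P)$, or $\infty$ if there is none. Then
\[
\Pr\big[(1-\eps)K\le D_Pf\le(1+\eps)K\big]\le4\eps .
\]
\end{lemma}

\begin{proof}
For $\omega\in S(x,c)$, let $T_\omega$ be the set of centers of $T$ on the side of $x$. Only cuts with $T_\omega\ne\emptyset$ matter. Let $P_\omega$ be the winner of $T_\omega$ in the stream $\Pi$. Let $F_\omega$ be the set of times $u$ such that, in $\Pi+(\omega,u)$, the added arrival is the one that defines $f$.

If $u\in F_\omega$, the new winner lies in $T_\omega$. It equals $P_\omega$ by Observation~\ref{obs:winner}, since $\omega$ does not split $T_\omega$. Hence $u\in F_\omega$ exactly when $W$ meets $T_\omega$ at time $u$ and $\Pi$ has no earlier arrival in $S(x,c)\cap S(c,P_\omega)$. Both conditions persist when $u$ decreases, so $F_\omega$ is an interval starting at $0$.

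By~\eqref{eq:mecke} and $\lambda\ge1/2$, we have $\EE\int|F_\omega|\,d\omega\le2\Pr[f<\infty]\le2$. At most a $2\eps$ fraction of an interval starting at $0$ satisfies $(1-\eps)K\le D_{P_\omega}u\le(1+\eps)K$. A second use of~\eqref{eq:mecke}, with $\lambda\le1$, finishes the proof.
\end{proof}

\begin{lemma}[Single Scale]\label{lem:scale}
There are a number $u_0\ge1/(2\Delta)$ and an event $\cG$ of probability $1-O(\eta)$ on which
\[
\tau_P=\sigma=(1\pm O(\eta))\,u_0\qquad\text{and}\qquad D_P=(1\pm O(\eta))\,K/u_0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma^\circ\ge\sigma$ be the value of $\sigma$ after the arrival at time $\sigma$ is deleted. We show that $\sigma^\circ$ is usually close to $\sigma$, and then that this forces $\sigma$ to be concentrated.

\emph{Step 1: deleting the last arrival changes little.}
Let $\tau'_p$ be the time of the second arrival in $S(c,p)$, and let $\Lambda':=\max_{p\in T}D_p\tau'_p$. Since $\Pr_1[\Lambda'>y]\le k(1+y)e^{-y}$, inequality~\eqref{eq:transfer} gives
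\[
\Pr[\Lambda'>(1+\eps)K]=O(\eps),\qquad\|(\ln\Lambda')^+\|_2=O(L).
\]
By~\eqref{eq:max} and~\eqref{eq:critical}, $\EE(K-\Lambda_P)^+\le\sqrt K+O(1)$. Markov's inequality gives $\Pr[\Lambda_P<(1-\eps)K]=O(\eps)$. Since $f\ge\tau_P$ always holds, Lemma~\ref{lem:uniform} shows that with probability $1-O(\eps)$,
\begin{equation}\label{eq:good}
(1-\eps)K\le D_P\tau_P<D_P\tau'_P\le(1+\eps)K<D_Pf .
\end{equation}

Assume~\eqref{eq:good}. Then the arrivals at times $\tau_P$ and $\tau'_P$ both separate $P$ from $x$. If some $p\in T$ had $\tau_p>\tau_P$, the arrival at $\tau_P$ would be the first to separate $P$ from $p$. This contradicts Observation~\ref{obs:winner}, so $\sigma=\tau_P$.

Suppose next that $\sigma^\circ>\tau'_P$. Then there is $p\in T$ such that $S(c,p)$ has no arrival in $(0,\tau'_P]$, except possibly the one at time $\sigma$. As $\tau_p\le\sigma$, that arrival does lie in $S(c,p)$, so it does not separate $P$ from $p$. The first arrival to separate them is then the one at $\tau'_P$, which is again a contradiction. Thus~\eqref{eq:good} implies $\ln(\sigma^\circ/\sigma)\le\ln(\tau'_P/\tau_P)\le3\eps$.

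In all cases $\sigma\ge\tau_{p_0}$ and $\sigma^\circ\le\Lambda'/D_{p_0}$. So $0\le\ln(\sigma^\circ/\sigma)\le\ln\Lambda'-\ln\Lambda_{p_0}$. The variable $\Lambda_{p_0}$ stochastically dominates a standard exponential variable, so $\|\ln(\sigma^\circ/\sigma)\|_2=O(L)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:delete}
\EE\ln(\sigma^\circ/\sigma)\le3\eps+O(L\sqrt\eps)=O(LK^{-1/8}).
\end{equation}

\emph{Step 2: the variance of $\ln\sigma$.}
For a cut $\omega$, let $\sigma_\omega:=\max\{\tau_p:p\in T,\ \omega\notin S(c,p)\}$, with $\max\emptyset=0$. Adding the arrival $(\omega,u)$ changes $\sigma$ to $\max(\sigma_\omega,\min(u,\sigma))$. We have the identity
\[
\int_0^\sigma\ln^2\frac{\sigma}{\max(u,\sigma_\omega)}\,du=2\int_{\sigma_\omega}^\sigma\ln\frac\sigma u\,du ,
\]
because both sides vanish at $\sigma_\omega=\sigma$ and have the same derivative in $\sigma_\omega$. Up to a null set, the added arrival occurs at the new time $\sigma$ exactly when $\sigma_\omega<u<\sigma$. So~\eqref{eq:mecke} gives
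\[
\EE\ln\frac{\sigma^\circ}\sigma=\EE\int_\Omega\int_{\sigma_\omega}^\sigma\ln\Big(\frac\sigma u\Big)\lambda(\omega,u)\,du\,d\omega .
\]
Combining these with~\eqref{eq:poincare}, $1/2\le\lambda\le1$ and~\eqref{eq:delete}, we obtain
\[
\Var(\ln\sigma)\le4\,\EE\ln(\sigma^\circ/\sigma)=O(LK^{-1/8}).
\]

Let $u_0:=\exp(\EE\ln\sigma)$. By Chebyshev's inequality, $|\ln(\sigma/u_0)|\le\eta$ except with probability $O(LK^{-1/16})=O(\eta)$. Let $\cG$ be the event that this bound and~\eqref{eq:good} both hold. Finally, the logarithm of a standard exponential variable has mean greater than $-\ln2$. Hence $u_0\ge\exp(\EE\ln\tau_{p_0})\ge1/(2D_{p_0})\ge1/(2\Delta)$.
\end{proof}

Note that $a\le2K^{-8}u_0$, so the shift of time is negligible at the scale $u_0$.

\begin{lemma}\label{lem:error}
$\Psi=O(KL\sqrt\eta)$. Consequently, $(L^8/K)\,\Psi=o(1)$.
\end{lemma}

\begin{proof}
Let $y_u:=(K/u_0)\one[u<u_0]$. Then
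\[
\sd(Y_u)\le\|(Y_u-y_u)\one_{\cG}\|_2+\|(Y_u-y_u)\one_{\cG^c}\|_2 .
\]
On $\cG$, the difference $|Y_u-y_u|$ is $O(K/u_0)$ on a fixed interval of length $O(\eta u_0)$ around $u_0$. It is $O(\eta K/u_0)$ before that interval and $0$ after it. So the first term integrates to $O(\eta K)$.

We always have $|Y_u-y_u|\le(2K+(\Lambda_P-K)^+)/u$. By~\eqref{eq:max}, the second term is $O(K\sqrt\eta)/u$. Its integral over $a\le u\le b$ is $O(KL\sqrt\eta)$.
\end{proof}

\subsection{Locating the Anchors}

It remains to bound $J$. We divide the centers $p\in T$ into three classes:
\begin{itemize}
\item $p$ is \emph{exceptional} if $D_p<R(p)$;
\item $p$ is \emph{stray} if $R(p)\le D_p$ and $\|c-n(p)\|>L^2D_p/K$;
\item $p$ is \emph{regular} if $R(p)\le D_p$ and $\|c-n(p)\|\le L^2D_p/K$.
\end{itemize}
By~\eqref{eq:committee}, at most $k/K$ centers are exceptional. A regular center has $D_p/2\le R(p)\le D_p$, so it lies outside $N$ and has an anchor. Stray centers may be numerous, but those with the same $n(p)$ share many cuts. This makes it unlikely that any of them stays with $c$ for long.

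\begin{lemma}[Stray Centers]\label{lem:stray}
With probability $1-O(1/K)$, every stray center $p$ has $\Lambda_p\le K-L$.
\end{lemma}

\begin{proof}
We work under $\Pr_1$. Fix $n\in N\setminus\{c\}$, and put $\mu:=L^2/2$ and $v:=\mu/\|c-n\|$. The number $X_n$ of arrivals in $S(c,n)$ before time $v$ is Poisson with mean $\mu$. So $\Pr_1[X_n<3\mu/4]\le e^{-\Omega(\mu)}$.

Let $p$ be stray with $n(p)=n$. Then $(K-L)/D_p\ge v$, and
\[
|S(c,n)\cap S(c,p)|=\tfrac12\big(\|c-n\|+D_p-R(p)\big)\ge\tfrac12\|c-n\| .
\]
Given $\Lambda_p>K-L$, there is no arrival in $S(c,p)$ before time $v$, so $X_n$ is Poisson with mean at most $\mu/2$. Hence
\[
{\Pr}_1[\Lambda_p>K-L,\ X_n\ge3\mu/4]\le e^{L-K}e^{-\Omega(\mu)} .
\]
Summing over $n$ and $p$, the probability that some stray center has $\Lambda_p>K-L$ is at most $(|N|+K)e^{-\Omega(L^2)}=O(K^{-2})$. Now apply~\eqref{eq:transfer}.
\end{proof}

Let $A$ be the set of regular centers $p$ with $\frac{K}{2u_0}\le D_p\le\frac{3K}{2u_0}$.

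\begin{lemma}\label{lem:count}
$\EE\Lambda_P\le K-L+\ln(1+K|A|/k)+O(1)$.
\end{lemma}

\begin{proof}
Let $T'$ consist of $A$ and the exceptional centers. Then $|T'|\le e^z$ for
\[
z:=\ln(k/K+|A|)=K-L+\ln(1+K|A|/k).
\]
Let $\cB$ be the event that $\cG$ fails or the conclusion of Lemma~\ref{lem:stray} fails, so that $\Pr[\cB]=O(\eta)$. Outside $\cB$, either $P\in T'$ or $\Lambda_P\le K-L\le z$. Therefore
\[
\Lambda_P\le z+\big(\max_{p\in T'}\Lambda_p-z\big)^++L\,\one_\cB+(\Lambda_P-K)^+ .
\]
Take expectations, and use~\eqref{eq:max} and $L\eta=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cut}: the Two Savings}

Every center of $A$ lies on the same side of $\omega_0$ as $x$. Which of the two savings in~\eqref{eq:J} we use depends on where their anchors lie.

\begin{lemma}[Global Saving]\label{lem:global}
If $\alpha(p)$ is on the same side of $\omega_0$ as $c$ for every $p\in A$, then $J\le K-L+O(1)$.
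\end{lemma}

\begin{proof}
Each $p\in A$ has $\omega_0\in S(p,\alpha(p))$ and $K/R(p)\ge2u_0/3\ge a+u_0/2$. So $q(\omega_0,u)\ge|A|/k$ for $u\le u_0/2$. For these $u$, Lemma~\ref{lem:scale} gives $\EE Y_u\ge K/(2u_0)$. Hence
\[
\int_0^\infty\varphi(\omega_0,u)\,\EE Y_u\,du\ge\frac{u_0}2\cdot\frac4K\ln\Big(1+\frac{K|A|}k\Big)\cdot\frac K{2u_0}=\ln\Big(1+\frac{K|A|}k\Big).
\]
Combine this with~\eqref{eq:J} and Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}[Local Saving]\label{lem:local}
If $\alpha(p)$ is on the same side of $\omega_0$ as $x$ for some $p\in A$, then $J\le K-L$.
\end{lemma}

\begin{proof}
Let $\gamma:=L^{-3}$, so that $\eta=o(\gamma)$. Fix $u\in[(1-2\gamma)u_0,(1-\gamma)u_0]$. The corresponding unshifted time $s=a+u$ satisfies $u_0/2\le s\le u_0$ and $s/2>a$. Let $n^*$, $h$ and $Z$ be as in the algorithm, for the node of $c$ at this time. We claim that $\Pr[M_u=1]=1-o(1)$, uniformly in $u$.

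\emph{The node finds the anchor.} For $n\in N$, the number of arrivals during $(s/2,s)$ that separate $n$ from $c$ is Poisson, with mean between $s\|c-n\|/4$ and $s\|c-n\|/2$. Since $p\in A$, we have $\|c-n(p)\|\le2L^2/s$, so for $n(p)$ the mean is at most $L^2$. For each $n$ with $\|c-n\|>16L^2/s$, the mean is at least $4L^2$. Compare all these counts with $2L^2$. Except with probability $|N|e^{-\Omega(L^2)}=o(1)$, we obtain
\begin{equation}\label{eq:found}
\|c-n^*\|\le16L^2/s .
\end{equation}
Assume~\eqref{eq:found}. As $c$ is in the node, $\|h-n^*\|\le16L^2/s\le L^3/s$ and $D_h\le32L^2/s$. Moreover, $\frac K{4u_0}\le R(p)\le\frac{3K}{2u_0}$, and so
\[
\|n^*-n(p)\|\le\frac{18L^2}s\le\frac{L^3}{4u_0}\le\rho(p)\le\frac{3L^3}{u_0}\le\frac{4L^3}s .
\]
It follows that
\[
Z\supseteq S(h,n^*)\cup Z_{\rho(p)}(n^*)\supseteq S(h,n^*)\cup S(n^*,\alpha(p))\supseteq S(h,\alpha(p)).
\]
So $M_u=1$ whenever $h$ is on the same side of $\omega_0$ as $c$.

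\emph{The center $h$ is rarely on the other side.} Let $E$ be the event that~\eqref{eq:found} holds and $h$ is on the side of $x$. This event and $h$ are determined by the arrivals before $u$. On $E$ we have $h\in T$, $\tau_h\ge u$ and $D_h\le64L^2/u_0$. Given such a past, the probability that $\tau_h>(1+\gamma)u_0$ is at least
\[
\exp(-3\gamma u_0D_h)\ge e^{-192/L}\ge1/2 .
\]
If this happens then $\sigma>(1+\gamma)u_0$, so $\cG$ fails. Thus $\Pr[E]\le2\Pr[\cG^c]=o(1)$, which proves the claim.

On $\cG$ we have $Y_u=(1\pm o(1))K/u_0$. So $\EE[M_uY_u]\ge K/(2u_0)$ throughout an interval of length $\gamma u_0$. By~\eqref{eq:J} and~\eqref{eq:max},
\[
J\le K+O(1)-\zeta\cdot\frac12\cdot\gamma u_0\cdot\frac K{2u_0}=K+O(1)-\frac{L^2}4\le K-L.\qedhere
\]
\end{proof}

For every clean history satisfying~\eqref{eq:critical}, Lemmas~\ref{lem:error}, \ref{lem:global} and~\ref{lem:local} give
\[
J+O(L^8/K)\,\Psi\le K-L+O(1).
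\]
We proved the same bound above for the other clean histories. Lemma~\ref{lem:reference} now yields Theorem~\ref{thm:cut}, and Lemma~\ref{lem:charge} yields the pointwise bound of Theorem~\ref{thm:upper}. The bound on $\poe(k)$ follows by taking $U$ to be an optimal set of centers and summing over the data points.

\appendix
\section{Proofs from Section~\ref{sec:clocks}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
The likelihood ratio of $\Pr'$ with respect to $\Pr$ is~\cite[Ch.~VIII]{Bre81}
\[
\mathcal L_\psi=\exp\Big(\iint\psi\lambda\Big)\prod_{(\omega,s)\in\Pi}\big(1-\psi(\omega,s)\big).
\]
Since $(1-\psi)^2=1-(2\psi-\psi^2)$, we have $\mathcal L_\psi^2=\mathcal L_{2\psi-\psi^2}\cdot\exp(\iint\psi^2\lambda)$. The first factor is itself a likelihood ratio and has mean $1$. So $\EE\mathcal L_\psi^2\le e^\kappa$. Now apply Cauchy--Schwarz to
\[
{\Pr}'[A]=\EE[\mathcal L_\psi\one_A]\qquad\text{and}\qquad\EE'F-\EE F=\EE[(\mathcal L_\psi-1)(F-\EE F)].\qedhere
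\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
For $n\in N$, let $\nu_n$ be the distribution on $N$ given by $\nu_n(y)=e^{-\|n-y\|/\rho}/z_n$, where $z_n\ge1$ is the normalizing constant. Its entropy is $\EE_{y\sim\nu_n}\|n-y\|/\rho+\ln z_n$, and is at most $\ln|N|$. Hence
\[
\EE_{y\sim\nu_n}\|n-y\|\le\rho\ln|N| .
\]
Let $m_\rho(n)$ be a coordinatewise median of $\nu_n$. For every cut, the side that contains $m_\rho(n)$ has $\nu_n$-mass at least $1/2$.

If $\|n-n'\|\le\rho$, then $\nu_n\ge e^{-2}\nu_{n'}$ pointwise. So each cut in $Z_\rho(n)$ separates $n$ from a sample $y\sim\nu_n$ with probability at least $1/(2e^2)$. Integrating over cuts,
\[
|Z_\rho(n)|\le2e^2\,\EE_{y\sim\nu_n}\|n-y\|\le2e^2\rho\ln(33K)\le30\rho L.\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{DFMR20}

\bibitem[Br\'e81]{Bre81} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

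\bibitem[CH22]{CH22} M.~Charikar and L.~Hu. Near-optimal explainable $k$-means for all dimensions. In \emph{SODA}, 2022. arXiv:2106.15566.

\bibitem[DFMR20]{DFMR20} S.~Dasgupta, N.~Frost, M.~Moshkovitz and C.~Rashtchian. Explainable $k$-means and $k$-medians clustering. In \emph{ICML}, 2020. arXiv:2002.12538.

\bibitem[EMN22]{EMN21} H.~Esfandiari, V.~Mirrokni and S.~Narayanan. Almost tight approximation algorithms for explainable clustering. In \emph{SODA}, 2022. arXiv:2107.00774.

\bibitem[GJPS21]{GJPS21} B.~Gamlath, X.~Jia, A.~Polak and O.~Svensson. Nearly-tight and oblivious algorithms for explainable clustering. In \emph{NeurIPS}, 2021. arXiv:2106.16147.

\bibitem[GPSY23]{GPSY23} A.~Gupta, M.~R.~Pittu, O.~Svensson and R.~Yuan. The price of explainability for clustering. In \emph{FOCS}, 2023. arXiv:2304.09743.

\bibitem[JMW20]{JMW20} Z.~Jiang, K.~Munagala and K.~Wang. Approximately stable committee selection. In \emph{STOC}, 2020. arXiv:1910.14008.

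\bibitem[Kul26]{Kul26} J.~Kulkarni. Early discoveries of Algorithmist I: Promise of provable algorithm synthesis at scale. arXiv:2603.22363, 2026. Appendix~E.

\bibitem[LM21]{LM21} E.~Laber and L.~Murtinho. On the price of explainability for some clustering problems. In \emph{ICML}, 2021. arXiv:2101.01576.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[MS21]{MS21} K.~Makarychev and L.~Shan. Near-optimal algorithms for explainable $k$-medians and $k$-means. In \emph{ICML}, 2021. arXiv:2107.00798.

\bibitem[MS23]{MS23} K.~Makarychev and L.~Shan. Random cuts are optimal for explainable $k$-medians. In \emph{NeurIPS}, 2023. arXiv:2304.09113.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[Sla97]{Sla97} P.~Slav\'{\i}k. A tight analysis of the greedy algorithm for set cover. \emph{Journal of Algorithms}, 25(2):237--254, 1997.

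\end{thebibliography}
}

\end{document}
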